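\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofstep}[2]{\par\smallskip\noindent Step~#1. \emph{#2}\ }
\DeclareMathOperator{\spanop}{span}
\title[Conformal rigidity of the free boundary $T$-cone]
{A short proof of conformal rigidity for the free boundary $T$-cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
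We give a short, self-contained proof of Matinpour's theorem that a
conformal free boundary minimal immersion of the tetrahedral cone into
the unit ball has the flat cone as its image. We show that the immersion
is in fact the restriction of an orthogonal transformation. One
integration makes the faces planar, and the maximum principle for
$f/(zf')$ then makes each face map $f$ linear. The argument also applies
to the disk, the $Y$-cone, and cones over other geodesic networks.
\end{abstract}
\maketitle

\section{Introduction}
The free boundary condition for a minimal surface in the unit ball
$\B^n\subset\R^n$ asks that the outward unit conormal along the boundary
equal the position vector. Disks with this property are equatorial, by
work of Nitsche~\cite{Nitsche} for $n=3$ and of Fraser and
Schoen~\cite{FS} for all $n$. Matinpour obtained the corresponding
statements for conformal immersions of the two singular soap film
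models, the $Y$-cone~\cite{MY} and the $T$-cone~\cite{MT}. The latter,
denoted by $TC$, is the union of six unit sectors of angle
\[
 \vartheta=\arccos(-1/3)
\]
spanned by pairs of vertices of a regular tetrahedron. The purpose of
this note is to simplify the proof for $TC$.

\subsection{Conformal rigidity}
We prove \cite[Theorem~1.1]{MT} in the following form.

\begin{theorem}\label{thm:T}
Let $n\geq3$ and let $u:TC\to\R^n$ be continuous. On each closed face,
corners included, let $u$ be a $C^2$ conformal minimal immersion.
Suppose that the three outward unit conormals have sum zero along each
junction, and that the outward unit conormal equals $u$ along each outer
arc. Then
\[
 u=A|_{TC}\qquad\text{for some }A\in\mathrm O(n).
\]
In particular $u(TC)=A(TC)$, and every sector is covered once.
\end{theorem}

The last sentence is the conclusion of \cite[Theorem~1.1]{MT}, where
$u$ is also assumed to be $C^{2,\alpha}$ on the faces and to take values
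in $\overline{\B^n}$. Our argument never compares two faces on a common
parameter domain, so it applies to other cones, even when their faces
have unequal angles.

\begin{theorem}\label{thm:other}
Let $M\subset\overline{\B^n}$, $n\geq3$, be one of the cones below, and
let $u:M\to\R^n$ satisfy the hypotheses of Theorem~\ref{thm:T} with $M$
in place of $TC$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
 \item If $M$ is the flat unit disk or the standard $Y$-cone, then
 $u\circ m=A|_M$, where $A\in\mathrm O(n)$ and $m:M\to M$ is a
 homeomorphism acting on each face as a M\"obius transformation.
 \item If $M$ is the cone over a finite geodesic network in
 $\Sph^{n-1}$ whose edges are shorter than $\pi$ and meet in threes at
 $120^\circ$, then $u$ is a linear isometry on each face.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:T} and~\ref{thm:other}(i) together give
\cite[Theorem~1.2]{MT}, with no appeal to \cite{Nitsche,FS,MY}.

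\subsection{Earlier arguments and scope}
The proof in \cite{MT} has two parts. The first adds up the quartic
differentials of Fraser and Schoen over twelve ordered copies of the
faces, and deduces that the faces are planar
\cite[Lemmas~5.1, 5.2 and~4.1]{MT}. The second identifies the image. It
keeps the open faces, open junctions and vertex off the sphere, finds
the corner angles, computes the outer lengths by Gauss--Bonnet, confines
each face to a wedge, and ends with a covering argument
\cite[Lemmas~2.3, 4.2 and~4.3]{MT}.

We also pass through planarity. We obtain it from the classical identity
of Rellich type~\cite{Rellich} for the harmonic map $ru_r-u$. This real
computation is an integrated form of the quartic differential argument.
The sign on the outer arcs is due to Fraser and Schoen, and the
cancellation on the junctions is due to Matinpour; see
Remark~\ref{rem:quartic}. From \cite{MT} we also take the use of Cauchy
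data on an outer arc, and the location of the junctions by intersecting
the face planes.

The main saving is in the second part. For a planar face map $f$, the
function $f/(zf')$, the reciprocal of the usual starlikeness quotient,
is holomorphic and has real boundary values. It is therefore constant,
and $f$ is linear. This observation replaces all five steps listed
above and determines the parametrization as well as the image. The
geometric, index and local rigidity theorems of \cite{MT} are not
treated here.

\subsection{Organization}
Section~\ref{sec:prelim} writes the hypotheses in polar coordinates.
Section~\ref{sec:planar} proves two lemmas about a single face, and
Section~\ref{sec:T} proves Theorem~\ref{thm:T}. The other cones are
handled in Section~\ref{sec:other}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The flat models}
Fix unit vectors $v_1,\ldots,v_4\in\R^n$ with $\ip{v_j}{v_k}=-1/3$ for
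$j\ne k$. Any three of them are linearly independent. The faces of $TC$
are
\[
 F_{jk}=\{sv_j+tv_k:s,t\geq0\}\cap\overline{\B^n},\qquad j<k,
\]
and its junctions are the four segments $[0,v_j]$.

More generally, by a \emph{cone} we mean a finite union of closed
sectors
\[
 S_\beta=\{z=x+iy=re^{i\theta}:0\leq r\leq1,\ 0\leq\theta\leq\beta\},
 \qquad 0<\beta\leq\pi,
\]
whose radial edges are divided into groups, the edges in one group being
identified at equal values of $r$. The sectors are the faces, the groups
are the junctions, and the arcs $r=1$ are the outer arcs. The angle
$\beta$ may depend on the face. For $TC$ it is always $\vartheta$. The
$Y$-cone consists of three copies of $S_\pi$ glued along $[-1,1]$, and
the disk can be cut into two such copies.

\subsection{Conformal free boundary immersions}
A map is $C^2$ on a closed sector if its Cartesian derivatives of order
at most two extend continuously to that sector. Recall that a conformal
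immersion is minimal exactly when it is harmonic.

\begin{definition}\label{def:imm}
A \emph{conformal free boundary immersion} of a cone $M$ is a continuous
map $u:M\to\R^n$ that is $C^2$, conformal, harmonic and of rank two on
each closed face, and whose outward unit conormals sum to zero along
each junction and equal $u$ along each outer arc.
\end{definition}

The maps in Theorems~\ref{thm:T} and~\ref{thm:other} are of this kind.
For the disk, the two conormals along the cut are opposite because $u$
is $C^1$ across it.

Write $\lambda=|u_r|>0$, so that $u_\theta\perp u_r$ and
$|u_\theta|=r\lambda$. On an outer arc the outward conormal is
$u_r/\lambda$. Hence
\begin{equation}\label{eq:free}
 |u|=1,\qquad u_r=\lambda u\qquad\text{at }r=1.
\end{equation}
On a radial edge it is $\varepsilon u_\theta/(r\lambda)$, where
$\varepsilon=-1$ for $\theta=0$ and $\varepsilon=1$ for $\theta=\beta$.
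The faces at a junction have a common trace $c(r)$, and so a common
value $\lambda=|c'(r)|$. The junction conditions thus read
\begin{equation}\label{eq:junction}
 u=c(r),\qquad \sum\varepsilon u_\theta=0\qquad(0<r<1),
\end{equation}
with the sum taken over the edges that form the junction.

\section{Planar rigidity of a single face}\label{sec:planar}

\begin{lemma}\label{lem:plane}
If a conformal free boundary immersion maps the outer arc of a face into
a linear subspace $P\subset\R^n$, then it maps the whole face into $P$.
\end{lemma}
\begin{proof}
Let $a\perp P$ and $h=\ip{u}{a}$. On the outer arc $h=h_\theta=0$, and
$h_r=\lambda h=0$ by \eqref{eq:free}. The holomorphic function
$h_x-ih_y$ therefore vanishes continuously on this arc. By Schwarz
reflection and the identity theorem it vanishes identically. So $h$ is
constant, and the constant is zero.
\end{proof}

\begin{lemma}\label{lem:linear}
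Let $D$ be a sector $S_\beta$ or the closed unit disk, and let $f$ be a
$C^1$ conformal immersion of $D$ into a linear two-plane $P\subset\R^n$.
Suppose that $f(0)=0$, that $|f(1)|=1$, and that $f$ is a real multiple
of $f_r$ at every point of $\partial D\setminus\{0\}$. Then $f$ is the
restriction of a linear isometry.
\end{lemma}
\begin{proof}
The Jacobian of $f$ has constant sign, so we may identify $P$ with $\C$
by a linear isometry that makes $f$ holomorphic. Its derivative $f'=f_x$
is continuous and has no zero on $D$. Hence
\[
 q(z)=\frac{f(z)}{zf'(z)}=\frac1{f'(z)}\int_0^1f'(tz)\,dt
\]
is continuous on $D$ and holomorphic in the interior, with $q(0)=1$.
Since $zf'=rf_r$, it is real on $\partial D$. The maximum principle
gives $\operatorname{Im}q\equiv0$, so $q\equiv1$. This says that
$(f/z)'=0$, and therefore $f(z)=f(1)z$.
\end{proof}

\section{Conformal rigidity of the \texorpdfstring{$T$}{T}-cone}
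\label{sec:T}

\begin{proposition}\label{prop:planar}
A conformal free boundary immersion $u$ of a cone maps every face into a
linear two-plane.
\end{proposition}
\begin{proof}
On each face set
\[
 w=ru_r-u.
\]
As a function of $(r,\theta)$, this map is $C^1$ on the closed rectangle
$[0,1]\times[0,\beta]$ and constant on the side $r=0$. It is harmonic in
the open face, because $r\partial_r$ commutes with
$r^2\Delta=(r\partial_r)^2+\partial_\theta^2$.

\proofstep{1}{Integrate over the faces.}
The equation $r(rw_r)_r=-w_{\theta\theta}$ gives
\[
 \partial_r\bigl(r^2|w_r|^2-|w_\theta|^2\bigr)
 =-2\,\partial_\theta\ip{w_r}{w_\theta}.
\]
Integrate this over interior rectangles that exhaust
$[0,1]\times[0,\beta]$. The boundary terms contain only first
derivatives of $w$, so they converge. Summing over the faces, we find
\begin{equation}\label{eq:rellich}
 \sum_{\text{faces}}\int_0^\beta
   \bigl(|w_r|^2-|w_\theta|^2\bigr)\Big|_{r=1}\,d\theta
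 =-2\sum_{\text{radial edges}}\int_0^1
   \ip{w_r}{\varepsilon w_\theta}\,dr=0.
\end{equation}
The last equality holds junction by junction. Indeed, by
\eqref{eq:junction} the vector $w_r=rc''(r)$ is the same on all edges of
a junction, while
$\sum\varepsilon w_\theta=(r\partial_r-1)\sum\varepsilon u_\theta=0$.

\proofstep{2}{Evaluate on the outer arcs.}
Let $s$ be arclength on the image of an outer arc, so that
$\partial_\theta=\lambda\partial_s$. Put $T=u_s$ and $\kappa=u_{ss}+u$.
Since $|u|=|T|=1$, the vectors $u$, $T$, $\kappa$ are mutually
orthogonal. At $r=1$ we have $w=(\lambda-1)u$ by \eqref{eq:free}, and
$w_r=u_{rr}=-\lambda u-u_{\theta\theta}$ by harmonicity. Using
$u_\theta=\lambda T$ and
$u_{\theta\theta}=\lambda_\theta T+\lambda^2(\kappa-u)$, we obtain
\[
 w_\theta=\lambda_\theta u+\lambda(\lambda-1)T,\qquad
 w_r=\lambda(\lambda-1)u-\lambda_\theta T-\lambda^2\kappa.
\]
Thus \eqref{eq:rellich} becomes
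\begin{equation}\label{eq:curvature}
 \sum_{\text{faces}}\int_0^\beta\lambda^4|\kappa|^2\,d\theta=0.
\end{equation}
Every outer arc therefore solves $u_{ss}=-u$ and lies in a linear
two-plane. Now apply Lemma~\ref{lem:plane}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
\proofstep{1}{Straighten the junctions.}
Let $c_j(r)=u(rv_j)$ and $a_j=c_j'(0)$. The differential of
$u|_{F_{jk}}$ at the vertex is conformal and injective, and it takes
$v_j,v_k$ to $a_j,a_k$. So the four vectors $a_j$ have the same length
$\mu>0$, and $\ip{a_j}{a_k}=\mu^2\ip{v_j}{v_k}$. It follows that
$a_j=\mu Av_j$ for a single $A\in\mathrm O(n)$.

By Proposition~\ref{prop:planar}, $u(F_{jk})$ lies in a linear
two-plane, which must be $\spanop\{a_j,a_k\}$. For distinct $j,k,l$, the
curve $c_j$ then lies in
\[
 \spanop\{a_j,a_k\}\cap\spanop\{a_j,a_l\}=\R a_j.
\]
In particular $u(0)\in\R a_1\cap\R a_2=\{0\}$.

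\proofstep{2}{Identify the face maps.}
On the junction $[0,v_j]$, both $u$ and the nonzero vector $u_r$ lie in
$\R a_j$, so $u$ is a real multiple of $u_r$. On the outer arcs
$u=u_r/\lambda$ and $|u|=1$. By Lemma~\ref{lem:linear}, $u$ is a linear
isometry on each face. Hence $\mu=1$ and $u(v_j)=a_j=Av_j$, so $u=A$ on
every $F_{jk}$.
\end{proof}

\begin{remark}\label{rem:quartic}
To compare with \cite{FS,MT}, extend the inner product complex
bilinearly. Since $w_z=zu_{zz}$,
\[
 4z^4\ip{u_{zz}}{u_{zz}}
 =r^2|w_r|^2-|w_\theta|^2-2ir\ip{w_r}{w_\theta}.
\]
The two integrands in \eqref{eq:rellich} thus come from the real and
imaginary parts of the quartic differential. Step~2 of
Proposition~\ref{prop:planar} corresponds to the boundary computation in
\cite[Theorem~2.1]{FS}, and the cancellation in Step~1 to that in
\cite[Lemma~5.2]{MT}. Integrating before summing removes the need for a
common sector and for reflected copies of the faces.
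\end{remark}

\begin{remark}
The rank hypothesis cannot be dropped, even at the vertex alone. Identify
the plane of each face of $TC$ with $\C$ so that the face is
$S_\vartheta$, and put $u(z)=z^d$ with $d=1+2\pi/\vartheta>4$. The
junction traces are $r^dv_j$, and the unit conormals along the junctions
are those of $TC$. This map meets every hypothesis of
Theorem~\ref{thm:T} except that $du(0)=0$. Its image is a union of six
full disks.
\end{remark}

\section{Conformal rigidity of other cones}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
By Proposition~\ref{prop:planar}, each face is mapped into a linear
two-plane. At a triple junction with trace $c$, the three unit conormals
$\tau_j\perp c'$ sum to zero, so no two are parallel. The three face
planes $\spanop\{c',\tau_j\}$ then meet in a line through the origin,
and this line contains $c$. Together with \eqref{eq:free}, this shows
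that the boundary hypotheses of Lemma~\ref{lem:linear} hold on all triple
junctions and outer arcs. It remains to arrange that $u(0)=0$.

For (ii), the two radial edges of a face $S_\beta$ are mapped into the
lines spanned by $du(0)(1)$ and $du(0)(e^{i\beta})$. These lines are
distinct because $\beta<\pi$. Hence $u(0)=0$, and
Lemma~\ref{lem:linear} applies to every face.

For the $Y$-cone, the common trace $c$ on $[-1,1]$ is a regular curve in
the line where the three planes meet. It is monotone and its endpoints
have norm one, so $c(b)=0$ for some $b\in(-1,1)$. Let $m$ act on each
half-disk by
\begin{equation}\label{eq:mobius}
 m(z)=\frac{z+b}{1+\bar bz}.
\end{equation}
Then $u\circ m$ is a conformal free boundary immersion that vanishes at
$0$. By Lemma~\ref{lem:linear}, its face maps are
$x+iy\mapsto xe-y\tau_j$, with a common unit vector $e$ and unit vectors
$\tau_j\perp e$ of sum zero. Up to $\mathrm O(n)$, these are the face
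maps of the standard $Y$-cone.

For the disk, both halves are mapped into the plane $du(0)(\R^2)$. We
may therefore view $u$ as a nonconstant holomorphic function with
$|u|=1$ on the unit circle. By the minimum modulus principle it has an
interior zero $b$. With $m$ as in \eqref{eq:mobius}, apply
Lemma~\ref{lem:linear} to $u\circ m$ on the whole disk.
\end{proof}

\begin{thebibliography}{9}
\bibitem{FS}
A.~Fraser and R.~Schoen,
\emph{Uniqueness theorems for free boundary minimal disks in space
forms}, Int. Math. Res. Not. IMRN (2015), no.~17, 8268--8274;
arXiv:1409.1632.

\bibitem{MY}
E.~Matinpour,
\emph{Rigidity of free boundary minimal $Y$-surfaces in the unit ball},
preprint, 2025, arXiv:2509.24137.

\bibitem{MT}
E.~Matinpour,
\emph{Rigidity and Morse index of free boundary minimal $T$-surfaces in
the unit ball}, preprint, 2026, arXiv:2605.27776.

\bibitem{Nitsche}
J.~C.~C. Nitsche,
\emph{Stationary partitioning of convex bodies},
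Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem{Rellich}
F.~Rellich,
\emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein
Randintegral}, Math. Z. \textbf{46} (1940), 635--636.
\end{thebibliography}
\end{document}
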